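# The Stanley–Wilf limit of 4231 lies between 11.3 and 12.642

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $s_n$ be the number of permutations of length $n$ that avoid $4231$ or, equivalently by reversal, $1324$. The limit $L=\lim s_n^{1/n}$ exists and is finite [2, 11]. Numerical analysis suggests $L=11.600\pm0.003$ [8].

Albert, Elder, Rechnitzer, Westcott and Zabrocki [1] proved $L\ge 9.35$, raised to $9.47$ in the published version. Later records include the following.

| Source | Lower bound | Upper bound |
|---|---|---|
| Bevan [3] | 9.81 | |
| Bevan, Brignall, Elvey Price, Pantone [4] | 10.271 | 13.5 |
| Norton [12] (2026) | 10.412263 | |
| Brignall [6] (2026) | | 13.167248 |

The last two are the best previous bounds that we know of. An earlier version of [12] announced $10.617$, but that claim was withdrawn. Franklín [9] obtained $10.418$ conditionally on a conjecture. We improve both records.

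**Theorem 1.** $L>11.3$.

**Theorem 2.** $L\le 1024/81=12.6419\ldots$

Theorem 1 closes about three quarters of the gap between the previous lower bound and the numerical estimate. Theorem 2 is stronger than the bound $13.002$ that would follow from the conjecture of Claesson, Jelínek and Steingrímsson [7]. All the arithmetic can be checked on a pocket calculator.

We use the staircase decomposition of [4] and, as in [3], view its cells as forests. The main new idea is Lemma 4: two independent staircase configurations can be joined so that they share certain points, each of which then costs only half a point. Section 4 combines this with an explicit stationary random construction to get $L>11.23$. The entropy argument there follows the standard entropy proof of the Blakley–Roy inequality [5]. Section 5 refines the construction to prove Theorem 1.

Section 6 proves Theorem 2 from a negative correlation inequality, whose proof is modelled on that of Harris's inequality [10]. Norton [12] used Harris's inequality itself for his lower bound.

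Logarithms are natural.

## 2. Chains of forests

Trees and forests are rooted and plane. A forest $A$ has $|A|$ vertices and $\operatorname{tr}(A)$ trees, and may be empty. Ancestors and descendants are always proper. In the Dyck word of a forest, each vertex is a matched pair of steps $U,D$. The $U$-steps list the vertices in preorder, and the $D$-steps list them in postorder.

A *shuffle* of $(A,B)$ is a linear order on the vertices of both forests that restricts to preorder on $A$ and to postorder on $B$. It is *good* if there are no $a,a'\in A$ and $b,b'\in B$ with

$$b<a<b'<a',\qquad a\text{ an ancestor of }a',\qquad b'\text{ an ancestor of }b. \tag{1}$$

A *cut* of a shuffle is a place in the order, the two ends included, such that no tree of either forest has vertices on both sides. Concatenating shuffles, along with their forests, preserves goodness. So does *rotation*, which reverses the order, mirrors both forests and exchanges their roles.

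A *$k$-chain* consists of forests $A_1,\dots,A_k$ and a good shuffle $I_i$ of $(A_i,A_{i+1})$ for each $i<k$. Let $c_k(n)$ be the number of $k$-chains with $n$ vertices.

The *staircase* of [4] is a sequence of cells of a grid. Cell $2j$ lies directly below cell $2j-1$, and cell $2j+1$ lies directly to the right of cell $2j$. A permutation is *gridded* in the staircase if all its points lie in these cells, the odd cells avoid $213$, and the even cells avoid $132$. The next lemma restates the structure found in [4].

**Lemma 3.** The $k$-chains are in bijection with the $1324$-avoiders gridded in the first $k$ cells. In particular, $c_k(n)\le (n+1)^k s_n$.

*Proof.* In an odd cell, draw a forest from left to right in preorder and from top to bottom in postorder. The increasing pairs are exactly the pairs (ancestor, descendant). This is the usual bijection between forests and $213$-avoiders. In an even cell, exchange the two orders. The increasing pairs are then the pairs (descendant, ancestor), and we obtain the $132$-avoiders.

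A gridded permutation is determined by its cells, the left-to-right order in each column, and the top-to-bottom order in each row. These orders are arbitrary shuffles of the pairs $(A_i,A_{i+1})$.

The first and last points of a $1324$ form an increasing pair, so they lie in equal or adjacent cells. Those cells then contain the whole occurrence. The pattern restrictions on the cells force two points into each of two adjacent cells.

In a column, the lower cell contains the entries $1,2$, and reading from left to right gives (1). In a row, the left cell contains the entries $1,3$, and reading from top to bottom gives (1). Conversely, (1) gives a $1324$ in both cases. Finally, a permutation of length $n$ has at most $(n+1)^k$ griddings. ∎

## 3. Marks cost half a vertex

A *marked shuffle* is a good shuffle with identical marks inserted at cuts. A cut may receive any number of marks. A *marked chain* is a chain whose shuffles are marked. Its *profile* is $(n_1,\dots,n_k;m_1,\dots,m_{k-1})$, where $n_i=|A_i|$ and $I_i$ has $m_i$ marks.

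**Lemma 4.** The number $W$ of marked chains with a given profile satisfies
$$W\le L^{\,n+m/2},\qquad\text{where } n=\sum n_i,\quad m=\sum m_i .$$

*Proof.* Extend each marked chain by empty forests $A_0,A_{k+1}$ and the unique unmarked shuffles $I_0,I_k$. Let $N$ be large. For each
$$t\in\{-N,\dots,-1\}\cup\{1,\dots,N+k\}$$
choose a marked chain $(A_i^t,I_i^t)$ with the given profile, and call it *block $t$*. For $t>0$, erase the marks of $I_i^t$ unless $i<t\le N+i$. We assemble the blocks into one unmarked chain with forests $F_0,\dots,F_k$.

*The forests.* A mark lies at a cut, so it determines a place between trees (or at an end) in each of the two forests of its shuffle. The Dyck word of $F_i$ is the concatenation, in increasing order of $t$, of the following words.

- For $t<0$: the word of $A_i^t$, with an extra $U$ at the place of each mark of $I_i^t$.
- For $t>0$: the word of $A_{i+1}^t$, with an extra $D$ at the place of each remaining mark of $I_i^t$.

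There are $Nm_i$ extra $U$-steps, followed by $Nm_i$ extra $D$-steps, so this is a Dyck word. The extra steps form $Nm_i$ new vertices, which we call *spine vertices*. A spine vertex of $F_i$ whose $U$-step is in block $-t$ has its $D$-step in block $t+i$. Every other vertex keeps its original descendants.

*The shuffles.* For $0\le i<k$, concatenate the $I_i^t$ with $t<0$ and then the $I_{i+1}^t$ with $t>0$. Read the marks in the first part as the spine vertices of $F_i$. Read those in the second part as the spine vertices of $F_{i+1}$. The result lists $F_i$ in preorder and $F_{i+1}$ in postorder, so it is a shuffle.

*Goodness.* Suppose that (1) occurs in this shuffle.

- If neither $a$ nor $b'$ is a spine vertex, the four vertices belong to two overlapping original trees. They therefore lie in one block, contradicting its goodness.
- If only $a$ is a spine vertex, then $a$ is a mark separating $b$ and $b'$, which lie in one original tree. This is impossible. The case where only $b'$ is a spine vertex is the same.
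- Suppose both are spine vertices, with the $U$-step of $a$ in block $-t$ and that of $b'$ in block $-t'$. Since a descendant of $b'$ precedes $a$, we have $t'\ge t$. In the shuffle, $b'$ lies in block $t'+i+1$, while all descendants of $a$ lie in blocks up to $t+i$. Hence $a'<b'$, a contradiction.

*Counting.* Let the blocks with $t<0$ or $k<t\le N$ vary, and fix the others. No marks are erased in the varying blocks. These blocks can be recovered from the resulting chain: cut its Dyck words and shuffles into pieces of the known lengths, and identify the extra steps as those unmatched within their piece. Hence
$$W^{2N-k}\le c_{k+1}\big((2N+k)n+Nm\big).$$
Apply Lemma 3, take $2N$-th roots and let $N\to\infty$. ∎

## 4. A stationary random chain

### 4.1 Weights

Let $C(z)=\sum_T z^{|T|}=\frac12(1-\sqrt{1-4z})$, where the sum is over trees. Put
$$\Phi=0.3049,\qquad G=\frac1{1-\Phi},\qquad x=\frac{\Phi(2-\Phi)}4=0.1292089975,\qquad \xi=\frac{4x}{\sqrt3}=0.298395\ldots$$
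For a tree $T$ define
$$\varphi(T)=2x^{|T|},\qquad \nu(T)=\varphi(T)^2\,\xi^{-2|T|}=4\,(3/16)^{|T|},$$
and extend both functions multiplicatively to forests. Then $\sum_T\varphi(T)=\Phi$ and $\sum_T\nu(T)=1$. The total $\varphi$-weight of all forests is $G$. We also need
$$p=C(xG)=0.246791\ldots,\qquad M=\sum_T\varphi(T)G^{|T|-1}=\frac{2p}{G}=0.343089\ldots,$$
$$X=\frac{M-\Phi}{\Phi}=0.125252\ldots,\qquad \sigma=1-2M-X^2=0.298132\ldots$$

### 4.2 Atoms

An *atom* is a marked shuffle of a pair $(A,B)$ of one of the four types below. A *guest* is a tree that is inserted as a consecutive run of vertices.

- **Type 0.** A single mark, with both forests empty.
- **Type 1.** $A$ is a single tree $T$. In each of the $|T|-1$ gaps between consecutive vertices of $T$, insert a possibly empty sequence of guests. The guests form $B$.
- **Type 2.** The rotation of an atom of type 1.
- **Type 3.** Take trees $T$ and $S$. Split the preorder of $T$ as $T'T''$ and the postorder of $S$ as $S'S''$, with all four parts nonempty. Start from the order $T'S'T''S''$. Insert a possibly empty sequence of $B$-guests after each vertex of $T'$, and a possibly empty sequence of $A$-guests before each vertex of $S''$. Thus $T$ is the first tree of $A$, and $S$ is the last tree of $B$.

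Atoms are good. A guest is consecutive, so it cannot take part in (1), and $T'S'T''S''$ has no subsequence of the form $b\,a\,b'\,a'$. Atoms of types 1–3 have no interior cut. Their type is determined by which forests contain the first and last vertices.

Give the mark weight $\sigma$, and give every other atom weight $\varphi(A)\varphi(B)$. Types 1 and 2 each have total weight $M$. Since
$$G+G^2+\dots+G^{|T|-1}=\frac{G^{|T|-1}-1}{\Phi}, \tag{2}$$
the choices of $T$, its splitting and its guests in type 3 have total weight $X$. The same holds for $S$, so type 3 has total weight $X^2$.

The weights therefore sum to $1$ and define a random atom $Z$. Let $\ell$ be its expected length, counting both vertices and marks. This is finite because $xG<1/4$.

The two forests of $Z$ have different laws. The next lemma shows that, in a concatenation of atoms, the difference is only a boundary effect.

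**Lemma 5.** There is a random forest $R$ of finite expected size with the following property. Let $(A,B)$ be the forests of a concatenation of any fixed number $N$ of independent copies of $Z$, and let $R$ be independent of them. Then the concatenated forests $RA$ and $BR$ have the same law.

*Proof.* Finite measures on forests can be multiplied by concatenation. Write $[T]$ for the unit mass at $T$, and $1$ for the unit mass at the empty forest. Put
$$g=\sum_T\varphi(T)[T],\qquad \hat g=\sum_{j\ge0}g^j,\qquad h=\sum_T\varphi(T)\big(G^{|T|-1}-1\big)[T],$$
$$P=\sigma+g+\sum_S\varphi(S)\,\hat g^{\,|S|-1},\qquad Q=1+\frac1\Phi\sum_S\varphi(S)\sum_{j=1}^{|S|-1}\hat g^{\,j}.$$
By (2), the four types contribute
$$\sigma,\qquad g+h,\qquad \sum_S\varphi(S)\hat g^{\,|S|-1},\qquad h(Q-1)$$
to the law of the first forest of $Z$. That law is therefore $P+hQ$. In the same way, the second forest has law $P+Qh$.

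Both $P$ and $Q$ are power series in $g$, so they commute. Thus $Q(P+hQ)=(P+Qh)Q$, and by induction
$$Q(P+hQ)^N=(P+Qh)^NQ.$$
Let $R$ have law proportional to $Q$. Its expected size is finite because $xG<1/4$. ∎

### 4.3 The entropy bound

A *system of variants* assigns to each atom $Z$ of types 1–3 a nonempty set $V(Z)$ of good shuffles of the same two forests. These shuffles must have no interior cut, and the sets for different atoms must be disjoint. The mark is its own only variant.

**Proposition 6.** For any system of variants, with $\delta=\mathbb E\log|V(Z)|$,
$$\log L\ \ge\ -2\log\xi+\frac{2}{\ell}\Big(\delta+\sigma\log\frac\xi\sigma\Big).$$

*Proof.* Write $H$ for Shannon entropy. We use the fact that a nonnegative integer random variable with mean $O(N)$ has entropy $O(\log N)$.

By rotation, the two forests of $Z$ have the same expected size $\bar n$ and the same expected value $\eta$ of $-\log\varphi$. Thus $\ell=2\bar n+\sigma$. A uniformly chosen variant of $Z$ determines $Z$, so it has entropy $2\eta-\sigma\log\sigma+\delta$.

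Concatenate $N$ independent random variants. Prepend a copy of $R$ to the first forest, placing it at the start of the shuffle. Append another copy to the second forest, placing it at the end. Take both copies independent of everything else, and call the result $(A,B,I)$. By Lemma 5, $A$ and $B$ have the same law.

Variants have no interior cuts, so $(A,B,I)$ and the sizes of the two copies of $R$ determine the $N$ variants. Hence
$$H(A,B,I)\ge N(2\eta-\sigma\log\sigma+\delta)-O(1).$$
The weight $\nu$ is a probability distribution on the forests with any given number of trees. Gibbs' inequality therefore gives
$$H(A)\le H(\operatorname{tr}A)-\mathbb E\log\nu(A)=N(2\eta+2\bar n\log\xi)+O(\log N).$$
Subtracting,
$$H(B,I\mid A)\ge N\Delta-O(\log N),\qquad\text{where }\Delta=-\ell\log\xi+\sigma\log\frac\xi\sigma+\delta.$$

Fix $k$. Draw $A_1$ from the law of $A$. Given $A_i$, draw $(A_{i+1},I_i)$ from the conditional law of $(B,I)$ given $A=A_i$. Every $A_i$ then has the law of $A$, so this random marked $k$-chain has entropy at least $(k-1)N\Delta-O(\log N)$.

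On the other hand, its profile has entropy $O(\log N)$. By Lemma 4, the entropy of the chain is at most
$$\big(kN\bar n+\tfrac12(k-1)N\sigma\big)\log L+O(\log N)\ \le\ \tfrac12kN\ell\log L+O(\log N).$$
Letting $N\to\infty$ and then $k\to\infty$ gives $\log L\ge2\Delta/\ell$. ∎

Since $\sigma<\xi$, the trivial system $V(Z)=\{Z\}$ already gives
$$L\ge\xi^{-2}=\frac{3}{0.51683599^2}>11.23. \tag{3}$$

## 5. Proof of Theorem 1

We now choose a nontrivial system of variants. Every variant will have the same first and last vertex as its atom, so atoms of different types have different variants.

### 5.1 Types 1 and 2

A *subtree* means a vertex together with all its descendants. Let $S$ be a guest in an atom of type 1. Let $J$ be the largest $j$ such that $S$ is immediately followed by $j$ complete subtrees of $T$, uninterrupted by guests, with at least one further vertex of $T$ occurring later.

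Keep the first vertex of $S$ in place. Interleave its other vertices with these $J$ subtrees in any order-preserving way that keeps each subtree consecutive. The number of choices is
$$\binom{|S|-1+J}{J}=\prod_{j=1}^J\Big(1+\frac{|S|-1}{j}\Big).$$
Different guests affect disjoint segments of the order. We define the variants by making one such choice for every guest.

Each variant is good: if a vertex of $T$ lies between two vertices of a guest, then its whole subtree is consecutive, which excludes (1). There is no interior cut, because $T$ still contains the first and last vertices. The atom is recovered by moving each guest's vertices back next to its first vertex. Variants of type 2 are defined by rotation.

To compute the gain, condition on type 1, and put $q=1-p$ and $\rho=p/q$. Since $xG=pq$, the tree $T$ has probability $p^{|T|-1}q^{|T|}$. After its first step, its Dyck path is thus a random walk with up-probability $p$, stopped at height $0$. The mean number of children of a vertex is $\rho$, so the expected number of vertices at depth $d\ge1$ is $\rho^d$.

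Each gap independently holds $i$ guests with probability $(1-\Phi)\Phi^i$. The guests themselves are independent, with law $\varphi/\Phi$.

We claim that the expected number of guests with $J\ge j$, for which the next vertex of $T$ after the first $j$ subtrees has depth $d\geq 1$, is
$$(G-1)\,\tau^j\rho^d,\qquad\text{where }\tau=(1-\Phi)\frac\Phi M\rho=\frac{\Phi}{2q}>\frac15 .$$
For $j=0$ this holds because a gap contains $G-1$ guests on average. To pass from $j$ to $j+1$, three things must happen.

1. No further guest precedes that next vertex. This has probability $1-\Phi$.
2. Its subtree contains no guest. This has probability $\Phi/M$.
3. The walk, now back at height $d$, takes its next up-step from some height $d'$ with $1\le d'\le d$. This has probability $q^{d-d'}p$.

Since $\sum_{d\ge d'}\rho^dq^{d-d'}p=\rho^{d'+1}$, the claim follows.

Types 1 and 2 therefore contribute to $\delta$ the amount
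$$\delta_{12}=2M(G-1)\frac{\rho}{1-\rho}\ \sum_S\frac{\varphi(S)}{\Phi}\sum_{j\ge1}\tau^j\log\Big(1+\frac{|S|-1}j\Big).$$
The factor before the sums exceeds $0.1466$. Using $\tau>1/5$ and only the terms $j\le3$, we have the following lower bounds.

| Size of $S$ | 2 | 3 | 4 | at least 5 |
|---|---|---|---|---|
| Probability under $\varphi/\Phi$ | 0.1095 | 0.0282 | 0.0091 | 0.0054 |
| Inner sum | 0.157 | 0.251 | 0.319 | 0.372 |

Hence $\delta_{12}>0.1466\cdot0.02918>0.00427$.

### 5.2 Type 3

Each atom of type 3 is a variant of itself. Suppose that $|S'|\ge2$ and $|T''|\ge2$, and that the last vertex of $S'$ or the first vertex of $T''$ is a leaf. Then we allow a second variant, obtained by exchanging these two adjacent vertices.

A new occurrence of (1) would have to use the exchanged vertices as $a$ and $b'$. Neither $a$ nor $b'$ can be a leaf, so the variant is good. The first vertex of $S$ and the last vertex of $T$ do not move, so no cut is created. The atom is recovered by reordering the vertices between these two so that those of $S$ come first.

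The choices of $T$, its splitting and its guests have total weight $X$. Those with $|T''|=1$ have weight $M-2x$. Those with $|T''|\ge2$ thus have weight
$$X_2=X-M+2x>0.04057.$$
Among the latter, those in which $T''$ begins with a leaf have weight $X_1\ge xX>0.01618$. Indeed, we can take any choice and insert a new leaf into $T''$ as the sibling immediately before its first vertex, and this map is injective.

By rotation the same estimates apply to $S$. So type 3 contributes
$$\delta_3=\big(X_2^2-(X_2-X_1)^2\big)\log2>0.00105\log 2>0.00072.$$

### 5.3 Conclusion

The mean size of a guest and the mean length of an atom of type 1 are
$$\lambda_0=\frac{1-\Phi/2}{1-\Phi}=1.21932\ldots,\qquad \lambda_1=1+\frac{\rho}{1-\rho}\big(1+(G-1)\lambda_0\big)=1.74797\ldots$$
Regard $\Phi$, $M$ and $X=M/\Phi-1$ as power series in $x$, whose exponent counts vertices. Then $x\Phi'=\lambda_0\Phi$ and $xM'=\lambda_1M$. Differentiating $2M+X^2$ gives
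$$\ell=\sigma+2M\lambda_1+2X\frac M\Phi(\lambda_1-\lambda_0)=1.6465\ldots<1.65.$$
Also $\sigma\log(\xi/\sigma)\ge\sigma(1-\sigma/\xi)>0.00026$. Proposition 6 and (3) now give
$$L>11.23\,\exp\Big(\frac{2\,(0.00427+0.00072+0.00026)}{1.65}\Big)>11.23\cdot1.0063>11.3.\qquad∎$$

## 6. Proof of Theorem 2

We use two results of [4], translated by Lemma 3.

**(F1)** ([4, Proposition 2.1 and its proof].) Every $1324$-avoider of length $m$ has a *greedy gridding* in at most $m$ cells. In this gridding, the topmost point of each nonempty even cell lies horizontally between two points of the previous cell. The leftmost point of each nonempty odd cell after the first lies vertically between two points of the previous cell. In particular, if $i\ge2$ and $A_i$ is nonempty, then the first root of $A_i$ is preceded in $I_{i-1}$ by a vertex of $A_{i-1}$.

**(F2)** ([4, Theorem 3.1].) $c_2(n)=\dfrac{2\,(3n+3)!}{(n+2)!\,(2n+3)!}$.

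### 6.1 Reduction to a fixed number of cells

**Lemma 7.** If $\limsup_n c_k(n)^{1/n}\le\kappa$ for every $k$, then $L\le\kappa$.

*Proof.* Take $N$ avoiders of length $m$ and view their greedy griddings as $m$-chains. Concatenate these chains cell by cell. We claim that the result, together with the sizes of the $N$ first cells, determines the factors.

Suppose we know how $A_{i-1}$ is divided among the factors. A boundary between consecutive factors is a cut of $I_{i-1}$ preceded by a known number of vertices of $A_{i-1}$. It is the last such cut. Otherwise the next tree of $A_i$ would precede all remaining vertices of $A_{i-1}$, contradicting (F1) for the factor containing that tree. So we know how $A_i$ is divided, and the claim follows by induction.

Thus $s_m^N\le(m+1)^Nc_m(mN)$. Letting $N\to\infty$ gives $s_m\le(m+1)\kappa^m$. ∎

### 6.2 A negative correlation inequality

Let $\omega$ be an infinite sequence of independent fair steps $U,D$. Let $d_j$ be the number of $D$-steps immediately after the $j$-th $U$. Let $e_j$ be the number of $U$-steps immediately before the $j$-th $D$. Each of the sequences $d$ and $e$, taken alone, consists of independent identically distributed geometric variables.

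**Lemma 8.** If $f(d)$ and $g(e)$ are bounded nondecreasing functions of finitely many coordinates, then $\mathbb E[fg]\le\mathbb E f\cdot\mathbb E g$.

*Proof.* Reveal $\omega$ one step at a time, and condition on the steps so far.

If no $U$ has appeared, the next step does not affect the law of $d$. Otherwise exactly one coordinate of $d$ is in progress. A next step $U$ fixes it at its current value, whereas a next step $D$ makes it larger. In both cases the later coordinates are fresh independent geometric variables. So the conditional mean of $f$ is at least as large after $D$ as after $U$.

Likewise, the conditional mean of $g$ is at least as large after $U$ as after $D$. The increments of the two Doob martingales therefore have nonpositive product at every step. The covariance of $f$ and $g$ is the sum of the expectations of these products. ∎

Define two random forests on $\{1,\dots,n\}$.

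- The vertices of $\mathcal A_n$, in preorder, are the first $n$ steps $U$. Each is an ancestor of the later ones that precede its matching $D$. Explicitly, $i$ is an ancestor of $j>i$ when $d_i+\dots+d_l\le l-i$ for all $i\le l<j$.
- The vertices of $\mathcal B_n$, in postorder, are the first $n$ steps $D$. Each is an ancestor of the earlier ones that follow its matching $U$, or of all earlier ones if it is unmatched. Explicitly, $j$ is an ancestor of $i<j$ when $e_l+\dots+e_j\le j-l$ for all $i<l\le j$.

If $\omega$ begins with the Dyck word of an $n$-vertex forest $F$, then $\mathcal A_n=\mathcal B_n=F$.

Let $\operatorname{sh}(A,B)$ be the number of good shuffles of $(A,B)$. Increasing $d$ or $e$ only removes ancestor relations. Hence $\operatorname{sh}(\mathcal A_n,B)$ is nondecreasing in $d$, and $\operatorname{sh}(A,\mathcal B_n)$ is nondecreasing in $e$. By Lemma 8,
$$\sum_{|F|=n}\operatorname{sh}(A,F)\operatorname{sh}(F,B)\le4^n\,\mathbb E\big[\operatorname{sh}(A,\mathcal B_n)\operatorname{sh}(\mathcal A_n,B)\big]\le4^n\,\mathbb E\operatorname{sh}(A,\mathcal B_n)\cdot\mathbb E\operatorname{sh}(\mathcal A_n,B).$$

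Apply this to each cell in turn, using empty forests beyond the two ends. The number of chains with cell sizes $n_1,\dots,n_k$ is at most
$$4^{n_1+\dots+n_k}\prod_{i<k}E(n_i,n_{i+1}), \tag{4}$$
where $E(n,n')=\mathbb E\operatorname{sh}(\mathcal A_n,\mathcal B_{n'})$ with the two forests now **independent**.

### 6.3 The independent model

**Lemma 9.** The series $\sum_{n,n'}E(n,n')(4z)^{n+n'}$ converges for $0<z<9/64$.

*Proof.* Give a good shuffle of $(A,B)$ the weight $z^{|A|+|B|}2^{\operatorname{tr}(B)}$. Let $\Gamma$ be the total weight of all good shuffles. For a tree $T$, let $\Psi_T$ be the total weight of those with $A=T$ that begin and end with vertices of $T$. Put $\Psi=\sum_T\Psi_T$. Let $r(A)$ be the length of the final run of $D$-steps in the word of $A$.

*Step 1: reduction to $\Gamma$ and $\Psi$.* The path from the root of $T$ to its last vertex has $r(T)$ vertices. By (1), none of them separates a tree of $B$ in a shuffle counted by $\Psi_T$. They divide such a shuffle into $r(T)-1$ arbitrary good shuffles. Therefore
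$$\sum_{r(T)=r}\Psi_T=z^r\Gamma^{r-1},\qquad \Psi=\frac z{1-z\Gamma}. \tag{5}$$

We have $\mathcal A_n=A$ exactly when $\omega$ begins with the word of $A$, with its final $D$-run deleted and any number of extra $D$-steps before each tree. Hence
$$\Pr(\mathcal A_n=A)=4^{-n}2^{\operatorname{tr}(A)+r(A)}.$$

Encode a shuffle as a word in two letters $\mathsf A,\mathsf B$. Then $E(n,n')$ is the sum, over words, of the probability that the word is good. Deleting the initial run of $\mathsf A$'s does not decrease this probability. At the cost of a factor $(1-4z)^{-1}$, we may thus consider only words that do not begin with $\mathsf A$.

Fix such a word and condition on $\mathcal A_n=A$. The *window* of a tree $T$ of $A$ is the set of $\mathsf B$-vertices between the first and last vertices of $T$. Goodness requires that the vertices of each window have no descendant before the window, and that they form a good shuffle with $T$.

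Some $\mathsf B$-vertex precedes every window. So a window has no earlier descendant and forms a given forest $F$ exactly when its segment $\prod_jU^{e_j}D$ is the word of $F$ with any number of extra $U$-steps before each tree. This has probability $4^{-|F|}2^{\operatorname{tr}(F)}$, independently for different windows.

Each of the $\operatorname{tr}(A)+1$ runs of $\mathsf B$'s outside the windows contributes at most $(1-4z)^{-1}$. The series in the lemma is therefore at most
$$\frac1{(1-4z)^2}\sum_A2^{r(A)}\prod_{T\text{ a tree of }A}\frac{2\Psi_T}{1-4z}.$$
By (5), this converges provided that
$$2z\Gamma<1\qquad\text{and}\qquad 2\Psi<1-4z. \tag{6}$$

*Step 2: evaluation.* Let $\Gamma_1=\sum_nc_2(n)z^n$, and classify nonempty good shuffles by their last vertex. If it lies in $A$, splitting just before the root of the last tree of $A$ gives the contribution $\Gamma\Psi$. If it lies in $B$, it is a new root that adopts the last $j$ of the $c$ previous trees of $B$, for any $0\le j\le c$. Since $2+4+\dots+2^{c+1}=4\cdot2^c-2$, we obtain
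$$\Gamma=1+\Gamma\Psi+z(4\Gamma-2\Gamma_1).$$
Eliminating $\Gamma$ with (5) gives $\Psi^2-\beta\Psi+z(1-4z)=0$, where $\beta=1-4z+2z^2\Gamma_1$. As $\Psi(0)=0$,
$$\Psi=\tfrac12\Big(\beta-\sqrt{\beta^2-4z(1-4z)}\Big).$$

Substitute $z=u(1-u)^2$. By (F2) and Lagrange inversion, $z^2\Gamma_1=u^2-2u^3$, so
$$\beta=1-4u+10u^2-8u^3.$$
As $u$ runs from $0$ to $1/4$, $z$ increases to $9/64$ with nonzero derivative, and $\beta$ decreases strictly to $1/2$. Since $4z(1-4z)\le1/4$, the discriminant is positive for $u<1/4$. At $u=1/4$ it equals $1/256$.

Thus $\Psi$ is analytic along $[0,9/64]$. Its coefficients are nonnegative, so by Pringsheim's theorem its series converges there. At $z=9/64$ we get
$$2\Psi=\tfrac7{16}=1-4z,\qquad z\Gamma=1-\frac z\Psi=\tfrac5{14}<\tfrac12 .$$
By monotonicity, (6) holds for all $0<z<9/64$. ∎

*Proof of Theorem 2.* Fix $0<z<9/64$. By Lemma 9 there is a constant $K\ge1$ with $E(n,n')\le K(4z)^{-n-n'}$. Then (4) gives
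$$c_k(n)\le(n+1)^kK^k\,4^n(4z)^{-2n}$$
for every $k$. Lemma 7 yields $L\le1/(4z^2)$. Letting $z\to9/64$ gives $L\le1024/81$. ∎
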